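# Ancient multi-layer Allen–Cahn flows on closed self-shrinkers: existence, symmetry breaking and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino and Gkikas constructed radial ancient solutions of the Allen–Cahn flow with $k$ layers near the shrinking sphere. We replace the sphere by an arbitrary closed self-shrinker, assuming for $k\ge2$ that its second fundamental form vanishes nowhere. We also settle uniqueness and symmetry for the sphere. For $k=1$, the asymptotics of del Pino and Gkikas determine the solution up to time translation. For each $k\ge2$, they are shared by an infinite-dimensional family of solutions, some of which have no symmetry.

## 1. Introduction

We study
$$u_t=\Delta u+f(u),\qquad f(u)=u-u^3,\qquad x\in\mathbb R^n,\ n\ge2. \tag{1}$$
Let $w(z)=\tanh(z/\sqrt2)$ and $\theta_j=(-1)^{j-1}$.

### Previous results

Del Pino and Gkikas [1] proved that for every $k\ge1$ there is a radial ancient solution such that, uniformly as $t\to-\infty$,
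$$\begin{aligned}u&=\sum_{j=1}^k\theta_jw(|x|-\rho_j(t))-\tfrac{1+(-1)^k}2+o(1),\\ \rho_j&=\sqrt{-2(n-1)t}+\tfrac1{\sqrt2}\big(j-\tfrac{k+1}2\big)\log\frac{|t|}{\log|t|}+O(1).\end{aligned} \tag{2}$$
Their proof also identifies the $O(1)$ terms. Gkikas [2] proved the analogue for rotationally symmetric solutions on a catenoid. Multi-layer ancient solutions are also known on the line [3] and as travelling waves [4]. All these constructions reduce to one space variable or to an elliptic equation.

To my knowledge, [1] remains the best result on closed self-similarly shrinking interfaces for (1). It leaves open whether other shrinkers occur, and whether solutions satisfying (2) are unique or even radial.

### New results

A *closed shrinker* is a smooth, compact, connected, embedded hypersurface $\Sigma\subset\mathbb R^n$ without boundary satisfying $H=\frac12y\cdot\nu$. Here $\nu$ is the outer normal, $A=d\nu$ and $H=\operatorname{tr}A$. The hypersurfaces $\sqrt{-t}\,\Sigma$ move by mean curvature. Near them we write $x=\sqrt{-t}\,y+z\nu(y)$ with $y\in\Sigma$. Let $G=\{O\in O(n):O\Sigma=\Sigma\}$.

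A *$k$-layer solution modelled on $\Sigma$* is a solution $u:\mathbb R^n\times\mathbb R\to(-1,1)$ of (1) with the following behaviour, uniformly as $t\to-\infty$. For $|z|\le\log^2|t|$,
$$u=\sum_{j=1}^k\theta_jw\big(z-h_j(y,t)\big)-\tfrac{1+(-1)^k}2+O(|t|^{-7/8}),$$
where $\sum_jh_j=O(|t|^{-1/8})$ and
$$h_{j+1}-h_j=\frac1{\sqrt2}\log\frac{48\,|t|}{j(k-j)\,|A(y)|^2\log|t|}+O\Big(\frac{\log\log|t|}{\log|t|}\Big). \tag{3}$$
Elsewhere, up to $O(|t|^{-7/8})$, $u$ equals $-1$ inside $\sqrt{-t}\,\Sigma$ and $\theta_k$ outside. For the sphere, $|A|^2=\frac12$ and these conditions imply (2).

**Theorem A (existence).** *Let $\Sigma$ be a closed shrinker and $k\ge1$. If $k\ge2$, assume $|A|>0$ on $\Sigma$. Then there is a $G$-invariant $k$-layer solution $u_0$ modelled on $\Sigma$.*

**Theorem B (several layers are flexible).** *Let $k\ge2$ and $0<\kappa<\frac12\min_\Sigma|A|^2$. There is an infinite-dimensional Banach space $\mathcal H$, with a linear isometric action $\zeta\mapsto\zeta\circ O$ of $G$, and a family $\{u_\zeta:\|\zeta\|_{\mathcal H}\le\frac14\}$ of $k$-layer solutions modelled on $\Sigma$, with these properties.*

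*(a) There are $C$ and $t_0$ such that for $t\le t_0$,*
$$\sup_x|u_\zeta-u_{\zeta'}|\le C\|\zeta-\zeta'\|_{\mathcal H}\,e^{-\kappa\log^2|t|}.$$

*(b) For $O\in O(n)$, the identity $u_{\zeta'}(x,t)\equiv u_\zeta(Ox+x_0,t+\tau)$ holds if and only if $x_0=0$, $\tau=0$, $O\in G$ and $\zeta'=\zeta\circ O$.*

*(c) Some $\zeta$ has trivial stabilizer in $G$. The $G$-fixed subspace of $\mathcal H$ has dimension at least $k-1$.*

**Theorem C (one spherical layer is rigid).** *Let $u$ be a bounded ancient solution of (1), not assumed radial, satisfying (2) with $k=1$. Then $u(x,t)=u_0(x,t+\tau)$ for some $\tau$, where $u_0$ is the solution of Theorem A for the sphere and $k=1$.*

Thus **(2) forces radial symmetry if and only if $k=1$.** For $k\ge2$, even the radial solutions have at least $k-1$ parameters besides time translation.

No symmetry or nondegeneracy of $\Sigma$ is assumed. Besides the sphere, the condition $|A|>0$ holds in the following examples.

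- **Angenent's tori** $S^1\times S^{n-2}$ [6], with axis $e_n$. If $A(y)=0$, the rotational curvature vanishes, so $\nu=\pm e_n$. Then $H=0$ gives $y_n=0$. By ODE uniqueness the profile curve would be that of the hyperplane $\{x_n=0\}$, which is impossible.
- **McGrath's shrinkers** $S^{m-1}\times S^{m-1}\times S^1\subset\mathbb R^{2m}$ [7]. If the profile curve has position $(r_1,r_2)$ and normal $(\nu_1,\nu_2)$, then $\nu_1/r_1$ and $\nu_2/r_2$ are principal curvatures. They cannot both vanish.

I do not know whether $|A|>0$ is necessary for $k\ge2$. I also do not claim that Theorem B lists all $k$-layer solutions.

### Method

The layers obey a parabolic Toda system on $\Sigma$. The number of unstable modes of its linearization tends to infinity as $t\to-\infty$. In the elliptic analogue [5], a similar effect causes resonances. The main observation here is that the potential of the linearization is monotone in time. Hörmander's $L^2$ duality method [8] then gives both a right inverse and an infinite-dimensional kernel.

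The layer ansatz, the approximate solution of the Toda system and the blow-up argument in Lemma 5 adapt ideas from [1, 5]. The decomposition in Section 8 is in the spirit of Wang–Wei [9] and Nguyen–Wang [10].

We use standard linear parabolic theory, in particular interior $W^{2,1}_p$ and Schauder estimates [11]. We also use the classical spectral gap (see [1]): for some $c>0$,
$$\int_{\mathbb R}\big(v'^2-f'(w)v^2\big)\ge c\int_{\mathbb R} v^2\qquad\text{if }v\in H^1(\mathbb R),\ \int_{\mathbb R} vw'=0. \tag{4}$$

## 2. Coordinates and norms

Put
$$t=-e^s,\quad \varepsilon=e^{-s/2},\quad a=|A|^2,\quad \mathcal L=\Delta_\Sigma-\tfrac12y^\top\!\cdot\nabla,\quad \mathcal D=\partial_s+\mathcal L,$$
where $\nabla$ acts on $\Sigma$. All $L^2$ norms on $\Sigma$ use the measure $e^{-|y|^2/4}dy$, for which $\mathcal L$ is self-adjoint. The operator $\mathcal D$ is parabolic with time $-s$. Interior estimates at $s$ therefore use only larger values of $s$.

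For large $s$, the formula $x=y/\varepsilon+z\nu(y)$ defines coordinates on the tube $|z|\le3s^2$. Differentiating at fixed $x$ and using the shrinker equation gives
$$z_t=\varepsilon H,\qquad y_t=\tfrac12\varepsilon^2(1+\varepsilon zA)^{-1}y^\top,\qquad s_t=-\varepsilon^2.$$
Also $\Delta=\partial_z^2+\varepsilon\operatorname{tr}\big(A(1+\varepsilon zA)^{-1}\big)\partial_z+\varepsilon^2\Delta_{\varepsilon z}$, where $\Delta_r$ is the Laplacian of the hypersurface parallel to $\Sigma$ at distance $r$. Hence
$$\begin{aligned}\partial_t-\Delta&=-\partial_z^2-\varepsilon^2\mathcal D+\varepsilon^2az\,\partial_z+\varepsilon^3\mathcal R,\\ \mathcal R&=zB_2\cdot\nabla^2+zB_1\cdot\nabla+z^2B_0\,\partial_z,\end{aligned} \tag{5}$$
where the $B_i$ are smooth tensor-valued functions of $(y,\varepsilon z)$.

We estimate functions on the slabs $J_\sigma=\{\sigma\le s\le\sigma+1/\sigma\}$. Every weight used below, including $e^{\kappa s^2}$, varies by a bounded factor on a slab. For $m\in\{0,2\}$ we use two parabolic Hölder norms of order $m+\frac14$:

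- $|v|_m=|v|_{m,\sigma}$ is the intrinsic norm on $\Sigma\times J_\sigma$ in the variables $(y,s)$.
- $\|\phi\|_m=\|\phi\|_{m,\sigma}$ is the norm in the variables $(x,t)$ for $s\in J_\sigma$. It is taken over $\mathbb R^n$, or over the tube for functions defined only there.

On the tube, $\|\cdot\|_m$ is uniformly equivalent to the norm built from $\partial_z$, $\varepsilon\nabla$, $\varepsilon^2\partial_s$ and the distance $|z-z'|+\varepsilon^{-1}\big(d(y,y')+|s-s'|^{1/2}\big)$. Thus, for $v=v(y,s)$,
$$\|v\|_m\le C|v|_m,\qquad |v|_0\le C\varepsilon^{-1/4}\|v\|_0. \tag{6}$$
We write $X\lesssim Y$ for $X\le C\sigma^CY$. We work on half-lines $s\ge s_0$ with $s_0$ large. Constants $C$ are independent of $\sigma$ and $s_0$.

## 3. Parabolic operators with monotone potential

Let $P=\mathcal D+Q$ on $\Sigma\times[s_0,\infty)$, where $Q$ is a smooth, $G$-invariant, symmetric matrix function with $|Q|_{0,\sigma}\le C\sigma$. After rescaling parabolic cylinders of radius $\sigma^{-1/2}$ to unit size, the coefficients have bounded Hölder norms. Interior estimates therefore give $M_0=M_0(n)$ such that
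$$|v|_{2,\sigma}\le C\sigma^{M_0}\Big(\|v\|_{L^2(\Sigma\times(\sigma,\sigma+1))}+\sup_{\sigma\le\sigma'\le\sigma+1}|Pv|_{0,\sigma'}\Big). \tag{7}$$
This applies to distributional $L^2$ solutions. It holds up to $s=s_0$, which is the final time.

**Lemma 1.** *(i) If $\partial_sQ\ge0$, or if $Q\le-1$, then $P$ has a linear $G$-equivariant right inverse $g\mapsto v$ with*
$$|v|_{2,\sigma}\le C\sigma^{M_0}\sup_{\sigma'\ge s_0}\sigma'^2|g|_{0,\sigma'}.$$

*(ii) Suppose $\partial_sQ\ge c>0$. Let $F$ be a finite-dimensional space of smooth vector-valued functions on $\Sigma$. There is $s_1>s_0$ such that every $e\in F$ is the orthogonal projection onto $F$ of $v(\cdot,s_1)$, for some solution of $Pv=0$ on $s\ge s_0$ with $|v|_{2,\sigma}=O(\sigma^{M_0})$.*

*Proof.* Put $L=\mathcal L+Q$, so that $P^*=-\partial_s+L$. Let $\psi$ be smooth on $\Sigma\times[s_1,\infty)$ and zero for large $s$. On each time slice,
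$$-2\langle\psi_s,L\psi\rangle=-\tfrac d{ds}\langle L\psi,\psi\rangle+\langle Q_s\psi,\psi\rangle.$$
With space-time $L^2$ norms, this gives
$$\|P^*\psi\|^2=\|\psi_s\|^2+\|L\psi\|^2+\int_{s_1}^\infty\langle Q_s\psi,\psi\rangle\,ds+\langle L\psi,\psi\rangle\big|_{s=s_1}. \tag{8}$$

(i) Let $\psi$ have compact support in $s>s_0$. If $Q_s\ge0$, then (8) and Hardy's inequality give $\|\psi/s\|\le2\|P^*\psi\|$. If $Q\le-1$, the same bound follows from $\int\langle P^*\psi,\psi\rangle\,ds\le-\|\psi\|^2$.

So $P^*\psi\mapsto\int\langle g,\psi\rangle\,ds$ is a well-defined functional of norm at most $2\|sg\|$. It is represented by a unique $v$ in the closure of the range of $P^*$. Then $Pv=g$ and $\|v\|\le2\|sg\|$. The map $g\mapsto v$ is linear and equivariant. Now apply (7).

(ii) Since $Q\to+\infty$, we can choose $s_1$ with $\langle L(s_1)e,e\rangle\ge\|e\|^2$ for all $e\in F$. For test functions with $\psi(s_1)\in F$, (8) gives $\|\psi(s_1)\|\le\|P^*\psi\|$. Hence, for each $e\in F$, there is $v\in L^2(\Sigma\times(s_1,\infty))$ with
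$$\int_{s_1}^\infty\langle v,P^*\psi\rangle\,ds=\langle e,\psi(s_1)\rangle$$
for all such $\psi$. Thus $Pv=0$, and $v$ is regular up to $s_1$ by (7). Integration by parts shows that $v(s_1)-e\perp F$. Extend $v$ to $[s_0,s_1]$ by solving the Cauchy problem in the well-posed direction, and apply (7). ∎

## 4. The Toda system

Let $\beta=12\sqrt2$. For $h=(h_1,\dots,h_k)(y,s)$ define
$$\mathcal T_j(h)=(\mathcal D+a)h_j+\beta e^s\Big(e^{-\sqrt2(h_{j+1}-h_j)}-e^{-\sqrt2(h_j-h_{j-1})}\Big),$$
omitting terms that contain $h_0$ or $h_{k+1}$. For $1\le j<k$ set
$$q_j=s+\log24-\sqrt2(h_{j+1}-h_j).$$
Let $\mathsf K$ be the tridiagonal matrix of size $k-1$ with $2$ on the diagonal and $-1$ next to it. Then
$$\sum_j\mathcal T_j=(\mathcal D+a)\sum_jh_j,\qquad \sqrt2(\mathcal T_j-\mathcal T_{j+1})=\mathcal Q_j(q), \tag{9}$$
where, with componentwise exponentials,
$$\mathcal Q(q)=(\mathcal D+a)q+\mathsf Ke^q-(1+as+a\log24)\mathbf 1.$$
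For $k=1$, all statements about $q$ are void.

The vector $m_j=j(k-j)/2$ satisfies $\mathsf Km=\mathbf 1$. Put $\bar q_j=\log(m_jas)$. Call $q=\bar q+r$ *admissible* if $r$ is smooth and $G$-invariant, $|r|_{0,\sigma}\to0$, and $s\,\partial_sr\to0$ uniformly. In what follows, either $\kappa=0$ or $0<\kappa<\frac12\min a$.

**Lemma 2.** *Put $M=M_0+4$. Let $q$ be admissible and $\omega=s^\ell e^{\mu s+\kappa s^2}$ with $\ell,\mu\ge0$. For large $s_0$, both $\mathcal D+a$ and the linearization $\mathcal Q'(q)$ have equivariant linear right inverses $g\mapsto v$ with*
$$\sup_{\sigma\ge s_0}\sigma^{-M}\omega(\sigma)|v|_{2,\sigma}\le C\sup_{\sigma\ge s_0}\sigma^M\omega(\sigma)|g|_{0,\sigma}.$$

*Proof.* We have $\omega(\mathcal D+a)\omega^{-1}=\mathcal D+Q_0$ with $Q_0=a-\ell/s-\mu-2\kappa s$. If $\kappa=0$, then $\partial_sQ_0\ge0$. If $\kappa>0$, then $Q_0\le-1$ for large $s$.

Similarly,
$$\omega\mathsf K^{-1/2}\mathcal Q'(q)\mathsf K^{1/2}\omega^{-1}=\mathcal D+Q,\qquad Q=Q_0+\mathsf K^{1/2}\operatorname{diag}(e^q)\mathsf K^{1/2}.$$
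The positive definite matrix $\mathsf K^{1/2}\operatorname{diag}(m)\mathsf K^{1/2}$ is at least $1$. Indeed, its inverse is similar to $\operatorname{diag}(m)^{-1}\mathsf K^{-1}$, which has positive entries and row sums $1$. Admissibility gives $\partial_se^{q_j}=m_ja+o(1)$. So for large $s$,
$$\partial_sQ\ge\min a-2\kappa-o(1)\ge c>0. \tag{10}$$
Lemma 1(i) applies to both operators. Finally, multiplication by $\omega^{\pm1}$ has norm at most $C\sigma^2\omega(\sigma)^{\pm1}$ on each slab. ∎

**Proposition 3.** *For large $s$ there is a smooth $G$-invariant solution $h^0$ of $\mathcal T(h^0)=0$ with $\sum_jh_j^0=0$ and $|h^0|_{2,\sigma}\le C\sigma$. It satisfies (3), and its $q$ is admissible.*

*Proof.* For $k=1$ take $h^0=0$. Let $k\ge2$. Let $\mathcal S^{-p}$ be the class of smooth functions, defined for large $s$, with $|\partial_s^i\nabla^lr|\le C_{il}s^{-p-i}\log s$ for all $i,l$. Put
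$$b=(1+a\log24)\mathbf 1-(\mathcal D+a)\bar q\in\mathcal S^0,$$
$$\Psi(r)_j=\log\Big(1+\frac{[\mathsf K^{-1}(b-(\mathcal D+a)r)]_j}{m_jas}\Big).$$
The map $\Psi$ preserves $\mathcal S^{-1}$. If $r,r'\in\mathcal S^{-1}$ and $r-r'\in\mathcal S^{-p}$, then $\Psi(r)-\Psi(r')\in\mathcal S^{-p-1}$. Direct substitution gives
$$\mathcal Q(\bar q+\Psi(r))=(\mathcal D+a)(\Psi(r)-r).$$
Finitely many iterations from $r=0$ therefore give an admissible $\hat q\in\bar q+\mathcal S^{-1}$ with $|\mathcal Q(\hat q)|_{0,\sigma}\le C\sigma^{-4M-3}$.

Let $\mathcal G$ be the right inverse of $\mathcal Q'(\hat q)$ for $\omega=s^{3M+2}$. It satisfies
$$\sup\sigma^{2M+2}|\mathcal Gg|_2\le C\sup\sigma^{4M+2}|g|_0.$$
On the ball $\sup\sigma^{2M+2}|v|_2\le1$, consider the map
$$v\mapsto-\mathcal G\big[\mathcal Q(\hat q)+\mathsf K\big(e^{\hat q}(e^v-1-v)\big)\big].$$
Since $|e^{\hat q}|_0\le C\sigma$, both its size and its Lipschitz constant are $O(1/s_0)$. Its fixed point gives a solution $q=\hat q+v$ of $\mathcal Q(q)=0$. This solution is smooth by parabolic regularity, is admissible, and satisfies $q-\bar q=O(s^{-1}\log s)$. Recover $h^0$ from $q$ and $\sum h_j^0=0$. ∎

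Fix $h^0$ from now on, and write $\mathcal T'=\mathcal T'(h^0)$.

**Proposition 4.** *For large $s_0$, $\mathcal T'$ has an equivariant linear right inverse $g\mapsto\xi$ with*
$$\sup_{\sigma\ge s_0} e^{\sigma/8+\kappa\sigma^2}|\xi|_{2,\sigma}\le C\sup_{\sigma\ge s_0}\sigma^{2M}e^{\sigma/8+\kappa\sigma^2}|g|_{0,\sigma}.$$
*If $k\ge2$, the Banach space*
$$\mathcal H=\Big\{\zeta:\ \mathcal T'\zeta=0,\ \ \|\zeta\|_{\mathcal H}:=\sup_{\sigma\ge s_0}e^{\sigma/8+\kappa\sigma^2}|\zeta|_{2,\sigma}<\infty\Big\}$$
*is infinite-dimensional and has the properties in Theorem B(c).*

*Proof.* By (9), constant linear changes of variables turn $\mathcal T'$ into $(\mathcal D+a)\oplus\mathcal Q'(q)$. Lemma 2 with $\omega=s^Me^{s/8+\kappa s^2}$ gives the right inverse.

By (10), Lemma 1(ii) applies to $\mathcal D+Q$. Each resulting $v$ defines $\zeta\in\mathcal H$, injectively and equivariantly, by
$$\sum_j\zeta_j=0,\qquad \zeta_{j+1}-\zeta_j=\omega^{-1}(\mathsf K^{1/2}v)_j.$$
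Since $F$ is arbitrary, $\dim\mathcal H=\infty$. Taking $F$ to be the constant vectors and averaging over $G$ gives $k-1$ independent invariant elements.

Finally, choose linearly independent points $y_1,\dots,y_n\in\Sigma$ and put $p(y)=\prod_i|y-y_i|^{2i}$. Its zeros on $\Sigma$ have distinct orders, so its stabilizer in $G$ is trivial. Let $F$ consist of the restrictions to $\Sigma$ of $\mathbb R^{k-1}$-valued polynomials of degree at most $\deg p$, and let $e=p\mathbf 1$. Projection onto $F$ commutes with $G$, so the corresponding $\zeta$ has trivial stabilizer. ∎

## 5. The ansatz and a damped linear operator

Let $\chi=\chi_0(z/s^2)$, where $\chi_0\in C_c^\infty(-2,2)$, $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. For $h$ with $|h|\le Cs$, put
$$w_j=w(z-h_j),\qquad W=\sum_j\theta_jw_j-\tfrac{1+(-1)^k}2,\qquad U_h=\chi W+(1-\chi)W_\infty.$$
Here $W_\infty$ is $-1$ inside $\sqrt{-t}\,\Sigma$ and $\theta_k$ outside. Let $c_0=\int w'^2=2\sqrt2/3$, and define
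$$Z_j=\theta_j\chi w_j',\qquad (\pi_j\phi)(y,s)=c_0^{-1}\int\phi Z_j\,dz,$$
$$\mathcal B_h=\partial_t-\Delta-f'(U_h)+\sum_jZ_j\pi_j.$$
Both $Z_j$ and $\pi_j$ depend on $h$.

If the gaps $h_{j+1}-h_j$ tend to infinity, then $\pi_jZ_i=\delta_{ij}+o(1)$. For a given function $u$ and fixed $(y,s)$, regard $\pi_j(u-U_h)$ as a function of the vector $h\in\mathbb R^k$. Since $\partial_{h_i}U_h=-Z_i$,
$$\partial_{h_i}\big[\pi_j(u-U_h)\big]=\delta_{ij}+o(1)+O\big(\sup_z|u-U_h|\big). \tag{11}$$

**Lemma 5.** *Let $h$ be real and $C^1$ with $|h|\le Cs$. Suppose that, uniformly as $s\to\infty$, its gaps tend to infinity and $\varepsilon|\nabla h|+\varepsilon^2|h_s|\to0$. For large $s_0$ and any $\psi$ with $\sup_{\sigma\ge s_0}\|\psi\|_{0,\sigma}<\infty$, the equation $\mathcal B_h\phi=\psi$ has a unique bounded solution on $s\ge s_0$. It satisfies*
$$\|\phi\|_{2,\sigma}\le C\sup_{\sigma'\ge\sigma}\|\psi\|_{0,\sigma'}.$$

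*Proof.* We first show that, for all large $\sigma$, bounded continuous distributional solutions satisfy
$$\|\phi\|_{L^\infty(s\ge\sigma)}\le C\|\mathcal B_h\phi\|_{L^\infty(s\ge\sigma)}. \tag{12}$$
Otherwise there are $\sigma_i\to\infty$ and functions $\phi_i$ on $s\ge\sigma_i$ with $\|\phi_i\|_\infty=1$ and $\|\mathcal B_h\phi_i\|_\infty\to0$. Pick points with $|\phi_i(x_i,t_i)|\ge\frac12$. Since $(\partial_t-\Delta)\phi_i$ is bounded, the translates centred at these points subconverge locally uniformly on $\mathbb R^n\times(-\infty,0]$ to a bounded $\phi\not\equiv0$.

If the distance from $x_i$ to all the layers $\{z=h_j\}$ tends to infinity, then $\phi_t-\Delta\phi+2\phi=0$. This forces $\phi=0$.

Otherwise, along a subsequence, $x_i$ stays within bounded distance of one layer $\{z=h_j\}$. After a rigid motion, $z-h_j\to x_n$ locally uniformly, and normal lines converge to vertical lines. By dominated convergence,
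$$\phi_t-\Delta\phi-f'(w(x_n))\phi+c_0^{-1}w'(x_n)\,p=0,\qquad p=\int\phi w'\,dx_n.$$
Testing with $w'$ gives $p_t-\Delta p+p=0$ on $\mathbb R^{n-1}\times(-\infty,0]$, so $p=0$.

Now $(\partial_t-\Delta+2)\phi=O(e^{-|x_n|})$. Comparison with $Ce^{\pm x_n}$ gives $|\phi|\le Ce^{-|x_n|}$, and interior estimates give the same decay for derivatives. By (4), the bounded function $N=\int\phi^2dx_n$ satisfies $N_t-\Delta N\le-2cN$. Hence $N=0$. This contradiction proves (12), and with it uniqueness.

For existence, note that $f'(U_h)-\sum Z_j\pi_j$ is uniformly bounded on $L^\infty$. Duhamel's formula therefore solves the Cauchy problem with zero data at any time $t'$. Extend the solution by zero to earlier times, apply (12), and take a locally uniform limit as $t'\to-\infty$.

The same operator is uniformly bounded for $\|\cdot\|_0$, because $Z_j$ and its first derivatives in $(x,t)$ are $O(e^{-|z-h_j|})$. Interior Hölder estimates followed by Schauder estimates give the stated bound. ∎

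## 6. The nonlinear system

Put $S(u)=u_t-\Delta u-f(u)$ and $I=f(W)-\sum_j\theta_jf(w_j)$.

We call a term *negligible* if its $\|\cdot\|_0$ norm is $O(e^{-\sigma^2})$. All errors caused by $\chi$ are negligible when $|h|\le Cs$ and $\varepsilon\nabla h$, $\varepsilon^2\nabla^2h$, $\varepsilon^2h_s$ are bounded in $\|\cdot\|_0$. By (5), up to a negligible term,
$$S(U_h)=\chi\sum_j\theta_j\Big\{\varepsilon^2(\mathcal Dh_j+az)w_j'-\varepsilon^2|\nabla h_j|^2w_j''+\varepsilon^3\mathcal Rw_j\Big\}-\chi I. \tag{13}$$
We also have the exact identities
$$S(U_h+\phi)+\sum_jZ_j\pi_j\phi=S(U_h)+\mathcal B_h\phi+3U_h\phi^2+\phi^3, \tag{14}$$
$$\pi_jS(U_h+\phi)+\varepsilon^2\mathcal D\pi_j\phi=\pi_jS(U_h)+E_j. \tag{15}$$
Here, by (5) and integration by parts in $z$,
$$\begin{aligned}c_0E_j=\int\Big\{&-\phi\,(\partial_z^2+f'(U_h))Z_j+\varepsilon^2\phi\,\mathcal DZ_j+2\varepsilon^2\nabla\phi\cdot\nabla Z_j\\&+\big(\varepsilon^2az\phi_z+\varepsilon^3\mathcal R\phi+3U_h\phi^2+\phi^3\big)Z_j\Big\}\,dz.\end{aligned} \tag{16}$$

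We will make both (14) and (15) vanish. Write $h=h^0+\xi$ and $X=(\xi,\phi)$. The resulting system is
$$\mathcal AX=\mathcal N(X),\qquad \mathcal AX=(\mathcal T'\xi,\ \mathcal B_{h^0}\phi), \tag{17}$$
where
$$\begin{aligned}\mathcal N_1&=\mathcal T'\xi-\varepsilon^{-2}\big(\pi_jS(U_h)+E_j\big)_{j=1}^k,\\ \mathcal N_2&=-S(U_h)+(\mathcal B_{h^0}-\mathcal B_h)\phi-3U_h\phi^2-\phi^3.\end{aligned}$$

We allow complex $X$, so that Lipschitz bounds will follow from Cauchy's estimate.

**Lemma 6.** *Let $h\in\mathbb C^k$ satisfy $|\operatorname{Im}h_j|\le1$ and $e^{-\sqrt2\operatorname{Re}(h_{j+1}-h_j)}\le\eta<1$. For real $z$ and $i\ne j$,*
$$|I|+|(f'(W)-f'(w_j))w_j'|+(|w_i'|+|w_i''|)|w_j'|\le C\eta.$$
*Moreover,*
$$-c_0^{-1}\int_{\mathbb R}\theta_jIw_j'\,dz=\beta\Big(e^{-\sqrt2(h_{j+1}-h_j)}-e^{-\sqrt2(h_j-h_{j-1})}\Big)+O(\eta^{3/2}).$$

*Proof.* Fix $j$ and put $d=|z-\operatorname{Re}h_j|$. We have $\theta_jW=w_j+g$, where
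$$g=\sum_{i<j}\theta_i\theta_j(w_i-1)+\sum_{i>j}\theta_i\theta_j(w_i+1).$$
Let $\gamma$ be the sum of the absolute values of these terms. Then
$$\gamma\le C\eta e^{\sqrt2d},\qquad |w_j'|\le Ce^{-\sqrt2d},\qquad |w_i'|+|w_i''|\le C\gamma.$$
Since $f'$ is even, this proves the pointwise bounds other than that for $I$.

Taylor expansion of $f$ at $w_j$ and at $\pm1$ gives
$$\theta_jI=(f'(w_j)+2)g+O(\gamma^2)=3(1-w_j^2)g+O(\gamma^2).$$
Choosing $j$ to minimize $d$ makes $\gamma\le C\eta^{1/2}$. Hence $|I|\le C\eta$ everywhere.

For the integral, the region $e^{-\sqrt2d}<\eta^{1/2}$ therefore contributes $O(\eta^{3/2})$. On its complement,
$$\theta_jI=6(1-w_j^2)\big(e^{-\sqrt2(z-h_{j-1})}-e^{\sqrt2(z-h_{j+1})}\big)+O(\eta^2e^{2\sqrt2d}).$$
The remainder contributes $O(\eta^{3/2})$. So does extending the integral of the main term to $\mathbb R$.

Finally, $e^{\sqrt2z}=(1+w)/(1-w)$ gives
$$\int6(1-w^2)w'e^{\pm\sqrt2z}\,dz=6\int_{-1}^1(1\pm w)^2dw=16=c_0\beta.$$
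This identity persists under complex shifts by analytic continuation. ∎

On a slab, define
$$\begin{aligned}[X]_\sigma&=\max\big(e^{\sigma/8}|\xi|_{2,\sigma},\ e^{7\sigma/8}\|\phi\|_{2,\sigma}\big),\\ [(g,\psi)]'_\sigma&=\max\big(e^{\sigma/8}|g|_{0,\sigma},\ e^{7\sigma/8}\|\psi\|_{0,\sigma}\big).\end{aligned}$$

**Proposition 7.** *For large $\sigma$ and $[X]_\sigma,[\tilde X]_\sigma\le1$,*
$$[\mathcal N(X)]'_\sigma\le e^{-\sigma/9},\qquad [\mathcal N(X)-\mathcal N(\tilde X)]'_\sigma\le e^{-\sigma/9}[X-\tilde X]_\sigma.$$

*Proof.* Let $X$ be complex with $[X]_\sigma<2$. Then $|\xi|_2\le C\varepsilon^{1/4}$, $\|\phi\|_2\le C\varepsilon^{7/4}$ and $|h|_2\lesssim1$.

Lemma 6 applies, with $\eta=C\sigma\varepsilon^2$, on a complex polydisc of radius $\frac12$ around $h(y,s)$. By Cauchy's estimate its bounds also hold for derivatives in $h$. They hold for derivatives in $z$ too, since the pointwise expressions depend only on the differences $z-h_i$. After substituting $h(y,s)$, they therefore hold in $\|\cdot\|_0$ up to powers of $\sigma$.

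Now use (13), together with $\int zw_j'^2\,dz=c_0h_j$ and $\int w_j'w_j''\,dz=0$. The terms with $i\ne j$ are controlled by Lemma 6. We obtain
$$\|S(U_h)\|_0\lesssim\varepsilon^2,\qquad \|\pi_jS(U_h)-\varepsilon^2\mathcal T_j(h)\|_0\lesssim\varepsilon^3.$$
Since $w'''+f'(w)w'=0$, Lemma 6 also gives $\|(\partial_z^2+f'(U_h))Z_j\|_0\lesssim\varepsilon^2$. In (16), each $\nabla$ falling on $\phi$ costs a factor $\varepsilon^{-1}$, while $\|\nabla Z_j\|_0+\|\mathcal DZ_j\|_0\lesssim1$. Thus
$$\|E_j\|_0\lesssim\varepsilon\|\phi\|_2+\|\phi\|_0^2\lesssim\varepsilon^{11/4}.$$
Because $\mathcal T(h^0)=0$, we have $|\mathcal T(h)-\mathcal T'\xi|_0\lesssim|\xi|_0^2\lesssim\varepsilon^{1/2}$. Using (6),
$$|\mathcal N_1|_0\lesssim\varepsilon^{1/2}+\varepsilon^{-9/4}(\varepsilon^3+\varepsilon^{11/4})\lesssim\varepsilon^{1/2},$$
$$\|\mathcal N_2\|_0\lesssim\varepsilon^2+|\xi|_2\|\phi\|_0+\|\phi\|_0^2\lesssim\varepsilon^2.$$
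So $[\mathcal N(X)]'_\sigma\le C\sigma^Ce^{-\sigma/8}\le e^{-\sigma/9}$ for large $\sigma$.

The map $\mathcal N$ is local in time, and it is holomorphic on this ball of functions on the slab. Indeed, it is built from bounded linear maps, products, and convergent power series in $\xi$ in Hölder algebras. Cauchy's estimate gives the Lipschitz bound on the unit ball. ∎

## 7. Proofs of Theorems A and B

All functions are real again. Put $\|X\|_{(\kappa)}=\sup_{\sigma\ge s_0}e^{\kappa\sigma^2}[X]_\sigma$. Proposition 4 and Lemma 5 give an equivariant right inverse $\mathcal G_\kappa$ of $\mathcal A$ with
$$\|\mathcal G_\kappa(g,\psi)\|_{(\kappa)}\le C\sup_{\sigma\ge s_0}\sigma^{2M}e^{\kappa\sigma^2}[(g,\psi)]'_\sigma.$$
Choose $s_0$ so large that $C\sigma^{2M}e^{-\sigma/9}\le\frac12$ for $\sigma\ge s_0$. For Theorem B, do this for both $\mathcal G_0$ and $\mathcal G_\kappa$.

**Solutions of (17) give $k$-layer solutions.** Suppose $X$ solves (17) and $\|X\|_{(0)}\le1$. Let $u=U_h+\phi$ and $p_j=\pi_j\phi$. Apply $\pi_i$ to (14) and subtract (15). This gives, on $\Sigma\times(-\infty,-e^{s_0}]$,
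$$(\partial_t-\varepsilon^2\mathcal L+1)p_i=\sum_j(\delta_{ij}-\pi_iZ_j)p_j.$$
The function $p$ is bounded, and the matrix on the right is small. The maximum principle gives $\max_i\sup|p_i|\le\frac12\max_i\sup|p_i|$. Hence
$$\pi_j\phi=0\quad\text{for all }j,\qquad S(u)=0. \tag{18}$$

Continue $u$ to all later times by solving the Cauchy problem. Comparison with solutions of $\dot v=f(v)$, started at times tending to $-\infty$, gives $|u|\le1$. The strong maximum principle gives $|u|<1$. By Proposition 3 and the bound $[X]_\sigma\le1$, $u$ is a $k$-layer solution modelled on $\Sigma$.

Moreover, $u$ determines $X$. By (11), the map $h\mapsto(\pi_j(u-U_h))_j$ is injective on the ball $|h-h^0(y,s)|\le C\varepsilon^{1/4}$. So (18) determines $h$, and hence $\phi$.

**Proof of Theorem A.** By Proposition 7, $\mathcal G_0\mathcal N$ is a contraction of the ball $\|X\|_{(0)}\le\frac12$. Its fixed point $X_0$ is $G$-invariant and solves (17). ∎

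**Proof of Theorem B.** Take $\mathcal H$ from Proposition 4, which gives (c). For $\|\zeta\|_{\mathcal H}\le\frac14$, consider the equation
$$Y=(\zeta,0)+\mathcal G_\kappa\big(\mathcal N(X_0+Y)-\mathcal N(X_0)\big).$$
Proposition 7 holds slab by slab. So the right side is a $\frac12$-contraction of the ball $\|Y\|_{(\kappa)}\le\frac12$. Its fixed point $Y_\zeta$ satisfies $Y_0=0$ and
$$\tfrac23\|\zeta-\zeta'\|_{\mathcal H}\le\|Y_\zeta-Y_{\zeta'}\|_{(\kappa)}\le2\|\zeta-\zeta'\|_{\mathcal H}.$$
Since $\mathcal A(\zeta,0)=0$, the pair $X_0+Y_\zeta$ solves (17) and defines a solution $u_\zeta$. The upper bound gives (a). The lower bound shows that $\zeta\mapsto u_\zeta$ is injective. Uniqueness of fixed points gives $u_\zeta(Ox,t)=u_{\zeta\circ O}(x,t)$ for $O\in G$, which is one direction of (b).

Conversely, suppose $u_{\zeta'}(x,t)\equiv u_\zeta(Ox+x_0,t+\tau)$. The zero set of a $k$-layer solution, divided by $\sqrt{-t}$, converges to $\Sigma$ in Hausdorff distance. So $O\in G$, and by equivariance we may assume that $O$ is the identity. Then (a) gives
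$$\sup_x|u_0(x+x_0,t+\tau)-u_0(x,t)|=O(|t|^{-2}). \tag{19}$$
Evaluate at $x=y/\varepsilon+h_1\nu(y)$, where $h_1$ belongs to $u_0$, and let $t\to-\infty$. We get $w(x_0\cdot\nu(y))=0$ for all $y\in\Sigma$. Hence $x_0=0$.

If $\tau\ne0$, summing (19) shows that for a fixed, very negative $t$,
$$\sup_x|u_0(x,t-i|\tau|)-u_0(x,t)|\le\tfrac14\qquad\text{for all }i\in\mathbb N.$$
But $|u_0(x,t)|\ge\frac12$ for large $|x|$, while $u_0(\cdot,t-i|\tau|)$ has zeros tending to infinity with $i$. So $\tau=0$, and injectivity gives $\zeta'=\zeta$. ∎

## 8. Proof of Theorem C

Now $k=1$, $h^0=0$, $a=\frac12$ and $\mathcal L=\Delta_\Sigma$. Also $z=|x|-\rho_*(t)$, where $\rho_*=\sqrt{-2(n-1)t}$. The hypothesis says that $u-w(z-\lambda(t))\to0$ uniformly, for some bounded function $\lambda$. We drop the index $j$.

**Step 1: decomposition.** Translates of $u$ centred at points $(x_i,t_i)$ with $t_i\to-\infty$ subconverge locally smoothly. Each limit is either $\pm1$ or $w(e\cdot x-\lambda_\infty(t))$, where $e=\lim x_i/|x_i|$. In the latter case, (1) forces $\lambda_\infty$ to be constant. Consequently, on the tube, every derivative of $u$ formed from $\partial_z$, $\varepsilon\nabla$, $\varepsilon^2\partial_s$ that contains one of the last two tends to zero uniformly.

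By (11), for large $s$ there is a unique $h(y,s)$ in a fixed small neighbourhood of $\lambda(t)$ with $\pi(u-U_h)=0$. It satisfies $h-\lambda\to0$ uniformly. Any jumps of $\lambda$ are $o(1)$, by continuity of $u$. So local uniqueness and the implicit function theorem show that $h$ is smooth.

Differentiating $\pi(u-U_h)=0$ shows that all derivatives of $h$ of positive order in $\varepsilon\nabla$ and $\varepsilon^2\partial_s$ tend to zero. The function $\phi=u-U_h$ tends to zero uniformly and has bounded derivatives of every order. Therefore
$$\delta(\sigma)=e^{-\sigma/2}+\sup_{\sigma'\ge\sigma}\big\|(\varepsilon\nabla h,\ \varepsilon^2\nabla^2h,\ \varepsilon^2h_s)\big\|_{0,\sigma'},\qquad \varrho(\sigma)=\sup_{\sigma'\ge\sigma}\|\phi\|_{2,\sigma'}$$
both tend to zero. Since $S(u)=0$ and $\pi\phi=0$, both (14) and (15) vanish.

**Step 2: $\delta\le Ce^{-\sigma/2}$ and $\varrho\le Ce^{-\sigma}$.** Put $\Theta=\varepsilon^2(\mathcal D+\frac12)h$. Here $I=0$ and $h$ is bounded. The powers of $z$ in (13) and (16) are thus absorbed by the decay of the derivatives of $w$, and no powers of $\sigma$ are lost. On every slab $J_{\sigma'}$ with $\sigma'\ge\sigma$, these formulas give
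$$\begin{aligned}\|S(U_h)\|_0&\le C(\|\Theta\|_0+\delta^2),\\ \|\pi S(U_h)-\Theta\|_0&\le C\varepsilon\big(\|\varepsilon^2\nabla^2h\|_0+\delta^2\big),\\ \|E\|_0&\le C(\delta\varrho+\varrho^2).\end{aligned}$$
The second line uses $\int w'w''=0$ and $\int zw'^2=0$. Since $\pi S(U_h)+E=0$,
$$\|\Theta\|_0\le C\big(\varepsilon\|\varepsilon^2\nabla^2h\|_0+\varepsilon\delta^2+\delta\varrho+\varrho^2\big). \tag{20}$$
Lemma 5 applied to (14) gives $\varrho\le C(\delta^2+\delta\varrho+\varrho^2)$. So $\varrho\le C\delta^2$ for large $\sigma$, and (20) yields
$$\|\varepsilon^2\mathcal Dh\|_0\le C\delta\,(e^{-\sigma/2}+\delta^2).$$

Apply the interior gradient and Schauder estimates to the bounded function $h$. Use cylinders of radius $R\in[1,e^{\sigma/2}]$ in the variables $(y/\varepsilon,s/\varepsilon^2)$, with $\varepsilon$ frozen at the centre. For some $C_1\ge1$ this gives
$$\delta\le e^{-\sigma/2}+C_1\big(R^{-1}+R\,\delta\,(e^{-\sigma/2}+\delta^2)\big).$$
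The choice $R^{-1}=2C_1(e^{-\sigma/2}+\delta^2)$ is allowed for large $\sigma$. It gives $\delta\le C(e^{-\sigma/2}+\delta^2)$. Since $\delta\to0$, the claim follows.

**Step 3: a linear estimate.** Let $v(y,s)$ be bounded, and suppose its projection onto the first spherical harmonics tends to zero. Suppose $g=(\mathcal D+\frac12)v$ satisfies $|g|_{0,\sigma}\le\Lambda e^{-\gamma\sigma}$ for $\sigma\ge\sigma_1$, where $0<\gamma\ne\frac12$. We claim that there is a number $c$ with
$$|v-ce^{-s/2}|_{2,\sigma}\le C_\gamma\Lambda\,\sigma^{M_0}e^{-\gamma\sigma}\qquad(\sigma\ge\sigma_1), \tag{21}$$
where $C_\gamma$ is independent of $\sigma_1$.

The operator $L=\Delta_\Sigma+\frac12$ equals $\frac12$ on constants and $0$ on first harmonics. It is negative definite on the remaining modes. The mean-zero part of $v$ satisfies
$$v^\perp(s)=e^{(T-s)L}v^\perp(T)-\int_s^Te^{(s'-s)L}g^\perp(s')\,ds'.$$
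The first term tends to zero as $T\to\infty$. So $\|v^\perp(s)\|_{L^2}\le C_\gamma\Lambda e^{-\gamma s}$.

The mean satisfies $(e^{s/2}\bar v)'=e^{s/2}\bar g$. Integrate from $\sigma_1$ if $\gamma<\frac12$, and from $\infty$ if $\gamma>\frac12$. Then (7) gives (21).

**Step 4: $X=(h,\phi)$ satisfies $[X]_\sigma\to0$.** By Step 2 and (20),
$$\|(\mathcal D+\tfrac12)h\|_0\le C\varepsilon\big(1+\|\nabla^2h\|_0\big)\le C.$$
By (6) and (7), $|h|_2\lesssim\varepsilon^{-1/4}$. Inserting this in the first inequality and using (6) again gives $|(\mathcal D+\frac12)h|_0\lesssim\varepsilon^{1/2}$.

Since $h-\lambda(t)\to0$, Step 3 applies with $\gamma=\frac15$. It gives $|h|_2\lesssim e^{-\sigma/5}$. Together with $\|\phi\|_2\le Ce^{-\sigma}$, this shows that $[X]_\sigma\to0$.

**Step 5: comparing two solutions.** Let $u$ and $\tilde u$ both satisfy the hypothesis, and put $Y=X-\tilde X$. Both pairs solve (17). So Proposition 7 gives $[\mathcal AY]'_\sigma\le e^{-\sigma/9}[Y]_\sigma$ for large $\sigma$.

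Suppose $[Y]_\sigma\le\Lambda e^{-\gamma\sigma}$ for $\sigma\ge\sigma_1$, with $\sigma_1$ large and $\gamma\in\{0,\frac1{10},\frac2{10},\frac3{10},\frac4{10}\}$. Apply Step 3, with exponent $\gamma+\frac18+\frac19$, to the first component of $Y$. Apply Lemma 5 to the second. For some $c$,
$$\big[Y-(ce^{-s/2},0)\big]_\sigma\le C\Lambda\,\sigma^{M_0}e^{-(\gamma+1/9)\sigma}\qquad(\sigma\ge\sigma_1). \tag{22}$$
The quantity $[(e^{-s/2},0)]_\sigma$ is comparable to $e^{-3\sigma/8}$, and $\frac3{10}<\frac38<\frac25$. Applying (22) successively with $\gamma=0,\frac1{10},\frac2{10},\frac3{10}$ therefore gives
$$\big[Y-(ce^{-s/2},0)\big]_\sigma=O(e^{-2\sigma/5}),\qquad c=c(u,\tilde u):=\lim_{s\to\infty}e^{s/2}(h-\tilde h).$$

Suppose $c(u,\tilde u)=0$. Then $\Lambda=\sup_{\sigma\ge\sigma_1}e^{2\sigma/5}[Y]_\sigma$ is finite. In (22) with $\gamma=\frac25$, the constant $c$ must be zero. For large $\sigma_1$ this gives $\Lambda\le\frac12\Lambda$. Thus $u=\tilde u$ for very negative times. By uniqueness for the Cauchy problem, $u=\tilde u$ wherever both are defined.

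**Step 6: time translation.** Each $u^\tau=u_0(\cdot,\cdot+\tau)$ satisfies the hypothesis. Let $h^{(\tau)}$ be its function from Step 1, viewed as a function of $t$. By Step 2, the zeros of $u^\tau$ lie at $|x|=\rho_*+h^{(\tau)}+O(\varepsilon^2)$. Hence
$$\rho_*(t)+h^{(\tau)}(t)=\rho_*(t+\tau)+h^{(0)}(t+\tau)+O(\varepsilon^2).$$
By Step 4, $\partial_th^{(0)}=O(\varepsilon^2)$. Also $\rho_*'=-\varepsilon\sqrt{(n-1)/2}$. It follows that
$$c(u^\tau,u_0)=-\tau\sqrt{(n-1)/2}.$$
Choose $\tau$ with $c(u^\tau,u_0)=c(u,u_0)$. Then $c(u,u^\tau)=0$, and Step 5 gives $u=u^\tau$. ∎
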